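\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Bmin}{B_{\min}}

\title{Sharp Reheating Bounds for Metastable Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Light particles can protect a metastable vacuum from thermal decay, as has been found in particular supersymmetric models. We prove a model independent form of this effect. If $g$ species are light at the false vacuum and heavy away from it, the decay exponent at every temperature is at least $(27g/320)^{1/4}S_4^{3/4}$, where $S_4\ge g/7$ is the zero temperature bounce action, up to an explicit correction for the region in which the species decouple. The bound holds for any number of fields and for bubbles of any shape and time dependence. Its coefficient is optimal, and for every potential it is reached to within a factor $5.13$.
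\end{abstract}

\section{Introduction}

Supersymmetry is much easier to break in a metastable vacuum than in a ground state, massive supersymmetric QCD being the standard example \cite{ISS}. Such a vacuum is long lived if its zero temperature bounce action $S_4$ is large \cite{Coleman}. It must also survive the hot early Universe, where decay is governed by a different exponent $B(T)$, usually estimated as $S_3/T$ \cite{Linde}.

Craig, Fox and Wacker \cite{CFW} argued that in supersymmetric QCD the first requirement takes care of the second at any reheating temperature. The magnetic quarks are light near the metastable vacuum and heavy near the supersymmetric ones, so a bubble has to pay for the entropy it removes. They replaced the potential along one direction by a square barrier \cite{DJ}, considered static spherical bubbles, and found $S_4\sim L^4$ and $S_3/T\sim L^3$ with the same large parameter $L$. The same mechanism was studied in \cite{Abel,Abel2,Fischler}, and other hidden sectors were later examined one at a time \cite{Katz,Ripples}. Separately, there are general bounds on the bounce action of a fixed potential \cite{Aravind,Sato,Brown} and a minimum principle for it \cite{Espinosa,EK}. We know of no earlier general inequality between the thermal and vacuum exponents.

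In this paper we derive one. Let $\Bmin=\inf_T B(T)$ and
\begin{equation}
B_g=\left(\frac{27\,g}{320}\right)^{1/4}S_4^{3/4}.
\end{equation}
If $g$ massless degrees of freedom decouple as soon as the fields leave the false vacuum, and $g\le 7S_4$, then
\begin{equation}\label{main}
B_g\ \le\ \Bmin\ \le\ (24/e)^{3/4}B_g\ <\ 5.13\,B_g .
\end{equation}
This holds for every potential and every metric on field space. No tunneling path is chosen, no barrier shape is assumed, and all periodic instantons are included. The lower bound cannot be improved. Gradual decoupling changes it by an explicit factor, which tends to one when the true vacuum is far away.

Sec.~\ref{sec:def} defines the two exponents and states the assumptions. In Sec.~\ref{sec:lower} we prove the lower bound and its optimality, and apply it to supersymmetric QCD. The upper bound is proved in Sec.~\ref{sec:upper}, where it also gives a general form of the thermal instability found in \cite{CFW} for the classic O'Raifeartaigh model. Sec.~\ref{sec:cosmo} turns the bounds into conditions for survival, and Sec.~\ref{sec:disc} discusses their scope.

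\section{Decay Exponents}\label{sec:def}

As in \cite{CFW}, we work at leading semiclassical order, without gravity, with a two-derivative scalar action in which temperature enters through the effective potential. The fields take values in a complete connected Riemannian manifold. In a supersymmetric theory its metric is the K\"ahler metric. A \emph{trial configuration} is a Lipschitz field configuration that equals the false vacuum outside a compact set. We write $x_+=\max(x,0)$.

\begin{description}
\item[Vacuum decay]
Let $U$ be the zero temperature potential measured from the false vacuum $\phi_0$. It is continuous and has infimum $-V_0$ with $0<V_0<\infty$. With $K=\int\frac12|\partial\phi|^2$ and $P=-\int U$, define
\begin{equation}\label{S4}
S_4=\inf\ \max_{\lambda>0}\,(\lambda^2K-\lambda^4P)=\inf\ \frac{K^2}{4P},
\end{equation}
where the infimum is over $O(4)$ symmetric trial configurations on $\mathbb R^4$ with $P>0$. This is the reduced problem of Coleman, Glaser and Martin, whose minimizer, after rescaling, is the least action bounce \cite{CGM,Blum}. We assume $S_4>0$. We do not need a minimizer to exist.

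\item[Thermal decay]
Let $U_T$ be the free energy density measured from the thermal false vacuum $\phi_T$, which may differ from $\phi_0$. It need only be Borel and locally bounded. Fields live on $\mathbb R^3\times S^1$ with period $\beta=1/T$. Split $K=K_x+K_\tau$ into spatial and temporal parts. The dilated field $\phi_\lambda(\vec x,\tau)=\phi(\vec x/\lambda,\tau)$ has action
\[
S[\phi_\lambda]=\lambda K_x+\lambda^3\Big(K_\tau+\int U_T\Big).
\]
Define
\begin{equation}\label{B}
B(T)=\inf\ \max_{\lambda>0}S[\phi_\lambda],
\end{equation}
where the infimum is over all trial configurations with $K_\tau+\int U_T<0$. If there are none, $B(T)=\infty$. Restricting to static spherical fields gives
\begin{equation}\label{S3}
B(T)\le \frac{S_3}{T},\qquad S_3^2=\inf\frac{4K^3}{27P},
\end{equation}
with $K$ and $P=-\int U_T>0$ now integrated over $\mathbb R^3$. This $S_3$ is the usual energy of the critical bubble. Any thermal bounce, static or not, is stationary under dilation and so sits at the maximum in (\ref{B}). Its action is therefore at least $B(T)$.\footnote{We take a bounce to have absolutely convergent action, bounded $\partial_\tau\phi$, and $|\nabla\phi|=O(r^{-2})$. To approximate it by trial configurations, replace $\phi(r)$ by $\phi\big(R^2/(2R-r)\big)$ for $R<r<2R$ and by $\phi_T$ beyond. The tail integrals of $|\partial\phi|^2$ and $|U_T|$ grow by at most a factor $4$, so they vanish as $R\to\infty$.}

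\item[Light species]
A massless gas has pressure $\pi^2gT^4/90$, where each bosonic state contributes $1$ to $g$ and each fermionic state $7/8$. This pressure is lost where the particles are heavy. We express this by requiring a closed set $C\ni\phi_T$, the \emph{core}, such that
\begin{equation}\label{H}
U_T\ge0\ \text{ on } C,\qquad U_T\ge U+b\ \text{ off } C,\qquad b=\frac{\pi^2}{90}\,g\,T^4>0 .
\end{equation}
Nothing else is assumed inside the core, so it may contain phase transitions such as the squark condensation of \cite{CFW,Fischler}. Both $C$ and $g$ may depend on $T$. Let $\sigma_c$ be such that every point of $C$ is joined to $\phi_0$ by a path with $\int\sqrt{2(U+b)_+}\,|d\phi|\le\sigma_c$. The size of the core is measured by
\begin{equation}\label{zeta}
\zeta=\left(\frac{27\pi^2\sigma_c^4}{2\,b^3S_4}\right)^{1/4}.
\end{equation}
\emph{Sudden decoupling} means that $\phi_T=\phi_0$ and $U_T=U+b$ at every other point, with $g$ constant. In that case $\zeta=0$.
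\end{description}

\section{Vacua with Light Species}\label{sec:lower}

We show in this section that (\ref{H}) implies
\begin{equation}\label{lower}
\boxed{\ B(T)\ \ge\ (1-\zeta)\,\min\Big\{\tfrac89S_4,\ B_g\Big\}.\ }
\end{equation}
The reason is that the pressure $b$ limits the volume of a thermal bubble. In a region of limited volume, $\mathbb R^3\times S^1$ obeys the isoperimetric inequality of $\mathbb R^4$ up to a known factor. A thermal bubble of small action would then yield a vacuum bubble of small action.

\subsection*{The Zero Temperature Action}

We first bound $S_4$ by a sum over nested thin walls. Choose levels $0=t_0<t_1<\dots<t_n$ and a rectifiable path from $\phi_0$ to a point where $U\le-t_n$. Cut the path into consecutive arcs $\gamma_1,\dots,\gamma_n$. Then
\begin{equation}\label{walls}
S_4\le\frac{27\pi^2}{2}\sum_{k=1}^n\frac{\sigma_k^4}{(t_k-t_{k-1})^3},
\qquad \sigma_k=\int_{\gamma_k}\sqrt{2(U+t_k)_+}\,|d\phi| .
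\end{equation}
For $n=1$ this is Brown's upper bound \cite{Brown}. In general it is a discrete form of the tunneling potential principle \cite{Espinosa,EK}. We include a proof, adapted from \cite{Brown}, because we need it for arbitrary paths and with the definition (\ref{S4}).

Fix $\eta>0$ and $R\ge0$. Take the radial profile that equals $\phi_0$ for $\rho\ge R$ and, as $\rho$ decreases, runs along $\gamma_k$ with speed $\nu_k=\sqrt{2(U+t_k)_+}+\eta$. It stops at the end of the path or at $\rho=0$, whichever comes first. Let $\rho_k$ be the radius at which $\gamma_k$ begins, or zero if that arc is not reached. On $\gamma_k$ we have $\frac12\nu_k^2+U\le\nu_k^2-t_k$, and at the endpoint $U\le-t_n$. Hence
\[
K-P\le\sum_k\Big[2\pi^2\rho_k^3\big(\sigma_k+\eta|\gamma_k|\big)-\frac{\pi^2}{2}\rho_k^4(t_k-t_{k-1})\Big].
\]
Maximizing each term over $\rho_k$ gives the right side of (\ref{walls}), up to $O(\eta)$, for every $R$.

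On the other hand, (\ref{S4}) gives $K-P\ge K-K^2/4S_4$. For large $R$ the sum above is negative, since $R-\rho_k$ stays bounded, and so $K>4S_4$. As $K$ is continuous in $R$ and vanishes at $R=0$, there is an $R$ with $K=2S_4$. There $K-P\ge S_4$. Letting $\eta\to0$ proves (\ref{walls}).

\subsection*{Bubbles without Symmetry}

Rearrangement, which reduces a single field to a radial profile, is not available for several fields. The following argument replaces it.

Let $\phi$ be a trial configuration on $\mathbb R^3\times S^1$, and let $\Omega$ be the bounded open set where $\phi\notin C$. Suppose that every set $A\subset\Omega$ of finite perimeter satisfies
\begin{equation}\label{kappa}
\Per(A)\ge\kappa\,\alpha\,|A|^{3/4},\qquad \alpha=(128\pi^2)^{1/4},
\end{equation}
where $\kappa=1$ is the inequality of $\mathbb R^4$. Fix $0<h\le b$, put $W=U(\phi)+h$, and define
\[
K_\Omega=\int_\Omega\tfrac12|\partial\phi|^2,\qquad P_\Omega=-\int_\Omega W .
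\]
Let $S'$ be any number with $0<S'\le S_4-27\pi^2\sigma_c^4/2h^3$. We claim that if $P_\Omega>0$, then
\begin{equation}\label{key}
K_\Omega^2\ \ge\ 4\kappa^4S'P_\Omega .
\end{equation}

The proof peels $\Omega$ into shells. Let $\ell(x)=\limsup_{x'\to x}\dist(\phi(x'),\phi(x))/|x'-x|$. This bounded Borel function controls $|d\phi/ds|$ along every curve, and $\ell\le|\partial\phi|$ almost everywhere. Fix $\eta,\delta>0$ and an integer $n\ge1$ with $W\ge-n\delta$ on $\Omega$. Put
\[
\nu_k=\ell\sqrt{2(W+k\delta)_+}+\eta .
\]
Given $c>0$, start from $\Omega_0=\Omega$ and define, for $k=1,\dots,n$,
\begin{equation}
d_k(x)=\inf\int\nu_k\,ds,\qquad \Omega_k=\{d_k>s_k\},\qquad s_k=c\,w_{k-1}^{1/4},
\end{equation}
where $w_k=|\Omega_k|$ and the infimum is over rectifiable curves from the complement of $\Omega_{k-1}$ to $x$. The sets $\Omega_k$ are open and nested.

The function $d_k$ is Lipschitz, and $\eta\le|\nabla d_k|\le\nu_k$ almost everywhere in $\Omega_{k-1}$. The upper bound follows by integrating along straight lines. The lower bound holds because every competing curve crosses each small sphere around $x$, so a sphere of radius $r$ contains a point where $d_k\le d_k(x)-\eta r$. In particular, the positive level sets of $d_k$ have zero volume.

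Next, each $w_k$ is continuous in $c$. Suppose inductively that $w_{k-1}$ is continuous, and that the complement of $\Omega_{k-1}$ moves continuously in Hausdorff distance. Then $s_k$ is continuous, and $d_k$ varies continuously in the supremum norm. A point with $d_k\le s_k+\epsilon$ lies within distance $2\epsilon/\eta$ of $\{d_k\le s_k\}$, so the complement of $\Omega_k$ also moves continuously. At a value of $c$ with $w_{k-1}>0$, the set $\{d_k=s_k\}$ is null and $w_k$ is continuous by dominated convergence. At a value with $w_{k-1}=0$, continuity follows from $0\le w_k\le w_{k-1}$.

Let $D=\delta\sum_{k=1}^nw_{k-1}$, which lies between $\delta w_0$ and $n\delta w_0$. Given any $S''\in(0,S')$, the intermediate value theorem provides a $c$ such that
\begin{equation}\label{budget}
\frac{27\pi^2}{2}\sum_{k=1}^n\frac{s_k^4}{\delta^3}=\frac{27\pi^2}{2}\,\frac{c^4D}{\delta^4}=S''.
\end{equation}

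With this choice, $W>-k\delta$ on the shell $\Omega_{k-1}\setminus\Omega_k$. Indeed, a point of that shell is reached from the complement of $\Omega$ by $k$ consecutive arcs, the $j$th having $\int\nu_j\,ds$ at most $s_j$ plus an arbitrarily small amount. Map this curve into field space by $\phi$. Its image begins in $C$, so we may precede it by a path from $\phi_0$ whose tension at level $h$ is at most $\sigma_c$. If $W\le-k\delta$ at the endpoint, then (\ref{walls}) with the levels $h,h+\delta,\dots,h+k\delta$ gives $S_4\le27\pi^2\sigma_c^4/2h^3+S''<S_4$, which is impossible.

The function $u=\delta\sum_{k=1}^n\mathbf 1_{\Omega_{k-1}}$ equals $k\delta$ on the $k$th shell and $n\delta$ on $\Omega_n$. Thus $W+u\ge0$ throughout $\Omega$, and
\[
\int_\Omega(W+u)=D-P_\Omega\ge0 .
\]
By the coarea formula and (\ref{kappa}),
\[
\int_{\Omega_{k-1}\setminus\Omega_k}\nu_k\ \ge\ \int_0^{s_k}\Per(\{d_k>s\})\,ds\ \ge\ \kappa\alpha\,s_kw_k^{3/4}\ \ge\ \kappa\alpha c\,w_k .
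\]
Sum over $k$, and apply the Cauchy--Schwarz inequality to $\int_\Omega\ell\sqrt{2(W+u)}$ on the left. Using (\ref{budget}) to eliminate $c$ gives
\begin{equation}
2\sqrt{K_\Omega(D-P_\Omega)}+\eta w_0\ \ge\ \frac{\kappa\alpha c}{\delta}(D-\delta w_0)
=\kappa\left(\frac{256S''}{27D}\right)^{1/4}(D-\delta w_0).
\end{equation}
Divide by $D^{3/4}$. Since $D\ge P_\Omega$, we have $(D-P_\Omega)^2/D^3\le4/(27P_\Omega)$, and therefore
\[
\left(\frac{64K_\Omega^2}{27P_\Omega}\right)^{1/4}+\frac{\eta w_0}{P_\Omega^{3/4}}\ \ge\ \kappa\left(\frac{256S''}{27}\right)^{1/4}\left(1-\frac{\delta w_0}{P_\Omega}\right).
\]
Letting $\eta,\delta\to0$ and $S''\to S'$ proves (\ref{key}).

\subsection*{The Finite Temperature Action}

Pedrosa and Ritor\'e \cite{PR} proved that the regions of least perimeter at given volume in $\mathbb R^3\times S^1$ are round balls or tubes $B^3\times S^1$. Every set of volume $w$ therefore has perimeter at least
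\begin{equation}\label{profile}
I_\beta(w)=\min\big\{\alpha w^{3/4},\ (36\pi\beta)^{1/3}w^{2/3}\big\}.
\end{equation}
The two branches cross at $w_*=3^8\beta^4/(2^{13}\pi^2)$. So if $|\Omega|=w$, then (\ref{kappa}) holds with $\kappa=\min\{1,(w_*/w)^{1/12}\}$.

We may assume $\zeta<1$, since otherwise (\ref{lower}) is trivial. Take $\theta\in(\zeta,1)$ and $h=\theta b$. By (\ref{zeta}),
\[
\frac{27\pi^2\sigma_c^4}{2h^3}=\frac{\zeta^4}{\theta^3}S_4\le\theta S_4,
\]
so we may take $S'=(1-\theta)S_4$. Put $b'=(1-\theta)b$.

Consider any configuration admitted in (\ref{B}). By (\ref{H}), $0>\int U_T\ge-P_\Omega+b'w$, so $P_\Omega/w>b'$. Under dilation $P_\Omega/w$ is unchanged, while $w$ takes every positive value. Introduce
\[
v=\frac{w}{w_*},\qquad Y=\frac{P_\Omega}{w}\,w_*,\qquad E=b'w_*=(1-\theta)\frac{729\,g}{81920},
\]
so that $Y>E$. Then (\ref{H}) and (\ref{key}) give
\begin{equation}
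S[\phi_\lambda]\ \ge\ K_\Omega-P_\Omega+b'w\ \ge\ f(v)\equiv2\sqrt{S'Y}\,\min\{v^{1/2},v^{1/3}\}-(Y-E)\,v .
\end{equation}
It remains to choose $v$.

Suppose first that $3(Y-E)\le2\sqrt{S'Y}$, and take $v^{2/3}=2\sqrt{S'Y}/[3(Y-E)]\ge1$. Since $Y^3/(Y-E)^2\ge27E/4$,
\begin{equation}
f^4=\frac{1024}{729}\,\frac{S'^3Y^3}{(Y-E)^2}\ \ge\ \frac{256}{27}ES'^3=(1-\theta)^4\,\frac{27g}{320}\,S_4^3 .
\end{equation}
In the opposite case $Y>4S'/9$. If $Y\le S'$, then $f(1)\ge2\sqrt{S'Y}-Y\ge8S'/9$. If $Y>S'$, then $f(S'/Y)\ge S'$. In every case
\[
\max_\lambda S[\phi_\lambda]\ge(1-\theta)\min\{\tfrac89S_4,B_g\},
\]
and letting $\theta\to\zeta$ proves (\ref{lower}). The minimum equals $B_g$ whenever $g\le\frac{320}{27}(\frac89)^4S_4$, and in particular for $g\le7S_4$.

\subsection*{The Thin Wall Limit}

To see that $27/320$ is optimal, take one field with a double well whose minima differ by $\varepsilon$, and assume sudden decoupling. Let $\varepsilon\to0$, with the wall tension tending to $\sigma$. The two-sided bound of \cite{Brown} gives
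\[
S_4=(1+o(1))\,\frac{27\pi^2\sigma^4}{2\varepsilon^3}.
\]
The proof of (\ref{walls}) with one arc applies equally to $U_T$ in three dimensions. The profile has energy at most $4\pi R^2(\sigma+o(1))-\frac{4\pi}{3}R^3(\varepsilon-b)$. By (\ref{S3}) its energy is at least $K-4K^3/27S_3^2$, which equals $S_3$ at $K=3S_3/2$. Thus
\[
S_3\le(1+o(1))\,\frac{16\pi\sigma^3}{3(\varepsilon-b)^2}.
\]
At the temperature where $b=\varepsilon/9$ this becomes
\begin{equation}\label{sharp}
\left(\frac{S_3}{T}\right)^4\le(1+o(1))\,\frac{\pi^2g}{90}\,\frac{243}{32\pi^2}\,S_4^3=(1+o(1))\,B_g^4 .
\end{equation}
Hence $\Bmin/B_g\to1$.

\subsection*{Recap}

Among all potentials with given $S_4$ and $g\le7S_4$, the thin wall is the most vulnerable to heating. It is weakest when the pressure of the light species cancels one ninth of the vacuum energy difference. Extra fields, curved trajectories, aspherical bubbles and time dependence cannot lower the exponent further. For comparison, the square barrier of \cite{CFW}, with a flat plateau of width $\Delta$, has $S_4=2\pi^2\Delta^4/V_0$ and
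\[
\min_T\frac{S_3}{T}=\frac{9\pi}{\sqrt2}\left(\frac{\pi^2g}{90}\right)^{1/4}\frac{\Delta^3}{V_0^{3/4}}=3^{3/4}B_g .
\]

\subsection{Distant Vacua}\label{sec:distant}

Real particles decouple gradually, and $\zeta$ need not be small at very low temperature. When the true vacuum is far away, that range is covered by a simpler estimate.

Suppose $U_T\ge0$ within distance $\Delta$ of $\phi_T$, and $U_T\ge-V_0$ everywhere. Let $w$ be the volume where $\dist(\phi,\phi_T)>\Delta$. Apply the isocapacitary inequality \cite{Mazya} to the scalar function $\min\{\dist(\phi,\phi_T),\Delta\}$. It gives
\[
2K\ge\Delta^2\left(\int_w^\infty\frac{dw'}{I_\beta(w')^2}\right)^{-1}.
\]
For $w\ge w_*$ the action is therefore at least $\frac16\Delta^2(36\pi\beta)^{2/3}w^{1/3}-V_0w$. This peaks at $w=36\pi\beta\Delta^3/(18V_0)^{3/2}$, which is at least $w_*$ provided $\beta\le\beta_1=32\pi\Delta/(9\sqrt{18V_0})$. For larger $\beta$ we use $I_\beta\ge I_{\beta_1}$. The result is
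\begin{equation}\label{cap}
B(T)\ge\min\left\{\frac{64\pi^2}{81}\frac{\Delta^4}{V_0},\ \frac{4\pi\Delta^3}{3T\sqrt{2V_0}}\right\}.
\end{equation}
The same argument for $U$ on $\mathbb R^4$ gives $K\ge\alpha^2\Delta^2w^{1/2}/4$ and $P\le V_0w$, so that $S_4\ge2\pi^2\Delta^4/V_0$.

Now consider a family of theories with $L=\Delta/V_0^{1/4}\to\infty$, at fixed $V_0,V_1,a_0,y,g$, with the following properties.
\begin{itemize}
\item[(a)] Within distance $\Delta$ of $\phi_0$ we have $0\le U\le V_1$, and $S_4\le a_0L^4$.
\item[(b)] The thermal correction has the one loop form \cite{Dolan}
\[
U_T=U+\sum_i\big[p_i(0,T)-p_i(m_i(\phi),T)\big],
\]
where $p_i(m,T)$ is the pressure of a free species and $m_i(\phi_0)=0$. At each $\phi$, species of total weight at least $g$ have $m_i\ge y\min\{\dist(\phi,\phi_0),\Delta\}$. Which species these are may depend on $\phi$.
\end{itemize}
We show that
\begin{equation}\label{asym}
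\Bmin\ge\left[1-O\!\left(\frac{\log L}{L}\right)\right]B_g .
\end{equation}

Each bracket in (b) is nonnegative and increases with $T$, because $-\partial p/\partial m^2$ is a positive integral of the occupation number. So $U_T\ge U$ and (\ref{cap}) applies. Since $B_g=O(L^3)$, there is a fixed $T_->0$ such that (\ref{cap}) exceeds $B_g$ for all $T\le T_-$ and large $L$.

Define $T_+$ by $\pi^2gT_+^4/90=2V_0$. For $T_-\le T\le T_+$, take the core to be the ball of radius $zT/y$ about $\phi_0$, with $z=2\log L$. This radius is less than $\Delta$ for large $L$. Outside the ball the heavy species retain a fraction $O(z^{3/2}e^{-z})=O(1/L)$ of their pressure, so (\ref{H}) holds with $g$ replaced by $g[1-O(1/L)]$. We may take $\sigma_c=(zT/y)\sqrt{2(V_1+b)}$. Together with $S_4\ge2\pi^2L^4$, this gives $\zeta=O(\log L/L)$ uniformly in this range, and (\ref{lower}) gives the required bound.

Finally, at $T_+$ we have $b\ge V_0$ for large $L$, so $U_T\ge0$ everywhere. This persists at all higher temperatures, where therefore $B=\infty$. This completes the proof of (\ref{asym}).

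\subsection{Supersymmetric QCD and Related Models}\label{sec:sqcd}

The magnetic description of massive SQCD has gauge group $SU(N)$ with $N=N_F-N_C$, and superpotential $y\Tr qMq^c-\mu^2\Tr M$ plus a term from gaugino condensation \cite{ISS}. Take the meson to be a real number $M$ times the identity, with the squarks at their minimum. The potential of \cite{Abel}, written in the notation of \cite{CFW} and with its two pieces joined continuously, is
\begin{equation}\label{sqcd}
V=N_F\mu^4\left[1-\left(\frac{|M|}{M_s}\right)^{2+a}\right]^2-N(\mu^2-yM^2)_+^2,\qquad a=\frac{N_F}{N}-3>0 .
\end{equation}
The supersymmetric vacuum is at $M_s\propto\mu(\Lambda/\mu)^{a/(2+a)}\gg\mu$, the canonical field is $\sqrt{2N_F}\,M$, and $V_0=N_C\mu^4$. As in \cite{Abel}, the thermal potential is that of $2NN_F$ chiral multiplets of mass $y|M|$. Thus (b) holds with $g=15NN_F/2$ and with $y/\sqrt{2N_F}$ in place of $y$.

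To check (a), note that
\[
U\ge N\mu^4\min\{1,yM^2/\mu^2\}-2N_F\mu^4(|M|/M_s)^{2+a}.
\]
Let $M_1=M_s(N/2N_F)^{1/(2+a)}$. For $|M|\le M_1$ the last term is at most $N\mu^4(M/M_1)^2$. So $0\le U\le N\mu^4$ in that range once $yM_1^2\ge\mu^2$, and we take $\Delta=\sqrt{2N_F}\,M_1$. A single arc from $0$ to $M_s$ in (\ref{walls}) has tension at most $2N_F\mu^2M_s$, which gives $S_4=O(L^4)$. Therefore, for the potential (\ref{sqcd}),
\begin{equation}\label{sqcdbound}
\Bmin\ge\left[1-O\!\left(\frac{\mu}{M_s}\log\frac{M_s}{\mu}\right)\right]\left(\frac{81NN_F}{128}\right)^{1/4}S_4^{3/4}.
\end{equation}
This replaces the square barrier estimate by an inequality that covers all temperatures and all periodic bounces.

The restriction to one direction is not needed for (b). The largest singular value of any meson matrix is at least $(\Tr M^\dagger M/N_F)^{1/2}$, so at least one flavor is always heavy. Thus (b) holds on the whole meson space with $g=15N/2$. The bound (\ref{asym}) then applies to any potential on that space obeying (a), with no need to find the tunneling path. The same is true of other models in which a distant field gives mass to light quarks, such as the Kutasov models discussed in \cite{CFW}. We have not verified (a) for the full effective potentials of these theories, since the gaugino condensate superpotential is unreliable where the meson matrix loses rank.

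\section{Upper Bounds and the Classic O'Raifeartaigh Model}\label{sec:upper}

We now show that no potential does much better than the thin wall. Assume that $\phi_T=\phi_0$ and that
\begin{equation}\label{Hup}
U_T\le U+\bar b(T)\ \text{ everywhere},\qquad \bar b(T)=\frac{\pi^2}{90}\,\bar g(T)\,T^4,
\end{equation}
with $\bar g$ positive, continuous and nondecreasing. For a free gas one may take $\bar b$ to be the total pressure at $\phi_0$ of the species whose masses depend on the fields. These species may be massive at $\phi_0$. Define $T_1$ by $\bar b(T_1)=V_0/3$. We will prove
\begin{equation}\label{upper}
\boxed{\ \Bmin\le\left(\frac{24}{e}\right)^{3/4}\left(\frac{27\,\bar g(T_1)}{320}\right)^{1/4}S_4^{3/4}.\ }
\end{equation}

Take a radial trial profile $\gamma(\rho)$ on $\mathbb R^4$ with
\[
K_4=\pi^2\int\rho^3|\gamma'|^2d\rho,\qquad P_4=-2\pi^2\int\rho^3U\,d\rho>0,
\]
and put $S=K_4^2/4P_4$. We can make $S$ arbitrarily close to $S_4$ while taking $\gamma$ constant near $\rho=0$.

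For each $s>0$, transplant $\gamma$ to the unit ball of $\mathbb R^3$ by the change of radius $r=e^{-s/3\rho}$, and set $\phi=\phi_0$ outside the ball. Let $K_3$ and $P_3=-\int U$ be the three dimensional integrals of this trial configuration. With $\xi=s/\rho$,
\begin{align}
k(s)\equiv s^2K_3&=6\pi\int\xi e^{-\xi/3}\,\rho^3|\gamma'|^2\,d\rho,\\
j(s)\equiv s^4P_3&=-\frac{4\pi}{3}\int\xi^5e^{-\xi}\,\rho^3U\,d\rho .
\end{align}
It follows that
\[
0<k(s)\le\frac{18K_4}{\pi e},\qquad \int_0^\infty k\,\frac{ds}{s}=\frac{18K_4}{\pi},\qquad\int_0^\infty j\,\frac{ds}{s}=\frac{16P_4}{\pi}.
\]
Hence some $s$ has $j/k\ge8P_4/9K_4$. For this $s$, $P_3>0$ and
\[
\frac{K_3^2}{P_3}=\frac{k^2}{j}\le\frac{81\,S}{\pi e}.
\]

Choose the temperature so that $\bar b(T)=P_3/4\pi$. Since $P_3\le4\pi V_0/3$, we have $T\le T_1$. By (\ref{Hup}), $-\int U_T\ge P_3-\frac{4\pi}{3}\bar b=\frac23P_3$. Then (\ref{S3}) gives $S_3^2\le2K_3^3/9P_3$, and so
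\begin{equation}
\frac{S_3^4}{\bar b}\le\frac{16\pi}{81}\left(\frac{K_3^2}{P_3}\right)^3\le\left(\frac{24}{e}\right)^3\frac{243}{32\pi^2}\,S^3 .
\end{equation}
Multiply by $\bar b/T^4\le\pi^2\bar g(T_1)/90$ and let $S\to S_4$. This proves (\ref{upper}).

For sudden decoupling $\bar g=g$, which completes the proof of (\ref{main}). For the SQCD potential (\ref{sqcd}) also $\bar g=g$, so the leading term of (\ref{sqcdbound}) determines $\Bmin$ to within a factor $5.13$.

In the classic O'Raifeartaigh model, the fields that feel the pseudo-modulus already have a mass $m\gg V_0^{1/4}$ at the false vacuum. Their pressure is Boltzmann suppressed, and $T_1\simeq m/\log(m^4/V_0)$ to leading logarithmic order. If the thermal displacement of the minimum is neglected, (\ref{upper}) reads
\begin{equation}
\Bmin\le3.65\,\frac{V_0^{1/4}}{T_1}\,S_4^{3/4}\simeq3.65\,\frac{V_0^{1/4}}{m}\log\!\left(\frac{m^4}{V_0}\right)S_4^{3/4}.
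\end{equation}
At fixed $S_4$ this vanishes as $m$ grows. A suppression by the ratio of the supersymmetry breaking scale to $m$ was found in \cite{CFW} from a triangular barrier in one model. We see that it occurs for every potential, whenever all the species that could confine the fields are heavy.

\section{Cosmological Constraints}\label{sec:cosmo}

Suppose survival requires $\Bmin\ge B_*$. If $\zeta$ is negligible, (\ref{lower}) shows that this is guaranteed by a condition on the zero temperature theory alone:
\begin{equation}\label{criterion}
S_4\ge\max\left\{\frac98B_*,\ \left(\frac{320\,B_*^4}{27\,g}\right)^{1/3}\right\}.
\end{equation}
The second entry is the best possible. Multiplying the metric and the potential by a common constant changes $S_4$ at will, while leaving $S_3^4/(bS_4^3)$ unchanged. The family in (\ref{sharp}) therefore contains a potential with $\Bmin<B_*$ for every smaller value of $S_4$.

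The value of $B_*$ depends on the prefactor of the rate, so the numbers below are estimates. Take $\Gamma\simeq T^4e^{-B}$ for the thermal rate. Assume that the temperature is at most the present photon temperature $T_0$ times the redshift factor. The expected number of thermal bubbles in our past light cone is then at most
\[
\frac{\pi}{3}(T_0\eta_0)^4e^{-\Bmin},
\]
where $\eta_0\simeq14$~Gpc is the conformal age of the Universe. Since $T_0\eta_0\simeq5\times10^{29}$, the value $B_*\simeq274$ suffices for any reheating temperature. The thermal condition becomes
\begin{equation}
S_4\gtrsim4.1\times10^3\,g^{-1/3}.
\end{equation}
Vacuum decay by itself requires $S_4\gtrsim413$ for a TeV scale sector. Longevity thus implies thermal survival for every potential once $g\gtrsim950$. Even a single light pair of chiral multiplets, with $g=15/2$, is enough if $S_4\gtrsim2.1\times10^3$.

For a core of finite size, $B_*$ in (\ref{criterion}) is replaced by $B_*/(1-\zeta)$. This matters at weak coupling, where $\zeta$ is small only for actions well above these thresholds.

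\section{Discussion}\label{sec:disc}

The relation between the two decay exponents found in \cite{CFW} does not depend on supersymmetry or on the shape of the barrier. Light species at the false vacuum fix the smallest thermal exponent to be $g^{1/4}S_4^{3/4}$, up to a factor that lies in a universal range whose lower end is now known exactly. Their presence alone does not make the thermal constraint redundant for all potentials. That requires enough of them, and (\ref{criterion}) says how many.

The bounds are exact statements about the effective action of Sec.~\ref{sec:def}. They do not include fluctuation determinants, thermal corrections to the kinetic terms, gravity, or departures from equilibrium. The application to SQCD also inherits the thermal potential of \cite{Abel}, which neglects masses of order $\mu$ at the metastable vacuum. We do not claim that the constants $8/9$ and $(24/e)^{3/4}$ are optimal. Finding the best upper constant would identify the potential that is best protected against reheating at a given lifetime.

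\end{document}
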